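\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\w}[1]{\langle {#1} \rangle}
\newcommand{\pf}{\noindent {\bf Proof. \hspace{2mm}}}
\newcommand{\ef}{ \hfill $ \Box $ \vskip 3mm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ep}{{\epsilon}}
\newcommand{\f}{\frac}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\bJ}{{\bf J}}
\newcommand{\vC}{{\mathcal C}}
\newcommand{\vE}{{\mathcal E}}
\newcommand{\vH}{{\mathcal H}}
\newcommand{\vK}{{\mathcal K}}
\newcommand{\vO}{{\mathcal O}}
\newcommand{\vS}{{\mathcal S}}
\newcommand{\vT}{{\mathcal T}}
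\newcommand{\vZ}{{\mathcal Z}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Divergence of the large-friction expansion]{Divergence of the large-friction expansion \\ for the Kramers--Fokker--Planck operator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
At large friction $\gamma$, the slow eigenvalues of the Kramers--Fokker--Planck operator have complete expansions in powers of $\gamma^{-1}$. We prove that for every smooth periodic potential, in every dimension, each of these series diverges factorially, unless it belongs to a free plane wave. For confining potentials of polynomial growth on the line, the series of a non-zero eigenvalue converges if and only if the potential is quadratic. We also prove divergence for anharmonic polynomials with positive leading part, and for the poles below the threshold $\gamma$ for a class of decaying forces. The series of the diffusion coefficient in a periodic potential diverges as well. When the potential is analytic, its Pad\'e approximants nevertheless converge to the diffusion coefficient, from above and from below, at every friction $\gamma>0$.
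\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sect1}

A Brownian particle with position $x$ and velocity $v$, subject to a force $-\na V(x)$ and to a friction $\gamma>0$, is described by the Kramers--Fokker--Planck (KFP) equation \cite{kr,risk}. We take the mass and the temperature equal to one and divide the distribution function by the Maxwellian. The equation then reads $\p_tf+P(\gamma)f=0$, where
\be\label{P}
P(\gamma)=\gamma H_0+L,\qquad H_0=-\Delta_v+v\cdot\na_v,\qquad L=v\cdot\na_x-\na V(x)\cdot\na_v .
\ee
We consider the closure of $P(\gamma)$ in $\vH=L^2\big((2\pi)^{-n/2}e^{-V(x)-|v|^2/2}dx\,dv\big)$.

For $\gamma$ large, the motion is governed by the Smoluchowski equation, that is, by the Witten Laplacian
\[
-\Delta_V=-\Delta+\na V\cdot\na .
\]
The corrections to this limit form the inverse-friction, or Chapman--Enskog, expansion, which was developed by Brinkman, Wilemski and Titulaer \cite{br,wil,tit}; see \cite[Chapter 10]{risk} and \cite{kp}. They vanish for a free particle, and they can be summed for the harmonic oscillator $V=\omega^2x^2/2$, whose slow eigenvalues are
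\be\label{harm}
\f j2\Big(\gamma-\sqrt{\gamma^2-4\omega^2}\Big),\qquad j=0,1,2,\dots
\ee
The limit of the spectrum is established on compact manifolds in \cite{bl,nsw}. For decaying analytic forces, X.~P.~Wang \cite{w} recently obtained complete expansions of the eigenvalues and resonances near each threshold $\gamma k$. Their leading terms are given by a Witten Laplacian at the level $k$, denoted $-\Delta_V^{(k)}$.

This work deals with the convergence of such expansions. As far as we know, the question has not been decided for any anharmonic potential. We consider a real $C^\infty$ potential $V$ in one of the following three classes.

\begin{itemize}
\item[(P)] $V$ is periodic for a lattice $\Gamma\subset\bR^n$, and $x\in\bT=\bR^n/\Gamma$. We normalize $V$ by $\int_\bT e^{-V}dx=1$, and denote by $\Gamma^*$ the lattice of frequencies.
\item[(C)] $V$ is confining: its derivatives are polynomially bounded on $\bR^n$, $|\Hess V|\le C\w{\na V}$, and $x\cdot\na V\ge c|x|^{1+\kappa}$ for $|x|$ large, with $c>0$ and $\kappa\in\,]0,1[$.
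\item[(D)] The force decays: for some $a\in\,]\f\pi4,\f\pi2[$ and $c,\kappa>0$, $V$ is holomorphic in
$\{e^{i\varphi}\zeta;\ |\varphi|<a,\ |\Im\zeta|<c\w{\Re\zeta}\}$, and $|\na V(z)|\le C\w z^{-\kappa}$ there.
\end{itemize}

In the cases (P) and (C) we put $k=0$, and $\eta_0>0$ is an eigenvalue of $-\Delta_V^{(0)}=-\Delta_V$. In the case (D) we put $k=1$, and $\eta_0<0$ is an eigenvalue of $-\Delta_V^{(1)}=-\Delta_V-\Hess V$. In that case, eigenvalues of $P(\gamma)$ are to be understood as poles of the dilated resolvent, as in \cite{w}. Let $k_0$ be the multiplicity of $\eta_0$.

\begin{prop}\label{prop-exp} For $\delta>0$ small and $\gamma$ large, $P(\gamma)$ has exactly $k_0$ eigenvalues, with multiplicity, in $\{|\gamma(z-\gamma k)-\eta_0|<\delta\}$. They have asymptotic expansions
\be\label{exp}
z_l(\gamma)\sim\gamma k+\sum_{m\ge0}\eta_{l,m}\gamma^{-1-m},\qquad 1\le l\le k_0,
\ee
with $\eta_{l,m}$ real, $\eta_{l,0}=\eta_0$, and $\eta_{l,m}=0$ for $m$ odd.
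\end{prop}

The existence of \eqref{exp} under (D) is \cite[Theorem 1.2]{w}. A proof of Proposition \ref{prop-exp} is given in Appendix \ref{app}. We measure the growth of the coefficients by the Gevrey order
\[
s_l=\limsup_{m\to\infty}\f{\log|\eta_{l,m}|}{m\log m}.
\]
If $s_l>0$, the series \eqref{exp} diverges for every $\gamma$. Our main results are the following.

\begin{theorem}[periodic potentials]\label{th-per} Assume \textup{(P)}. If $s_l<\f12$, then there is $\xi\in\Gamma^*$ such that
\[
\xi\cdot\na V\equiv0,\qquad\eta_0=|\xi|^2,\qquad\eta_{l,m}=0\quad\mbox{for all }m\ge1 .
\]
In particular, if there is no direction along which $V$ is constant, then $s_l\ge\f12$ for every $\eta_0>0$ and every $l$.
\end{theorem}

The exception is the free wave $e^{i\xi\cdot(x-v/\gamma)}$, whose eigenvalue is $|\xi|^2/\gamma$.

\begin{theorem}[confining potentials]\label{th-conf} Assume \textup{(C)}, and fix any $\eta_0>0$ and $l$ as above.

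\textup{(a)} If $n=1$, the series \eqref{exp} converges for some $\gamma$ if and only if $V$ is a quadratic polynomial.

\textup{(b)} Let $n\ge1$, and let $V$ be a polynomial of degree $\nu\ge4$ whose part of degree $\nu$ is positive on the unit sphere. Then $s_l\ge\f12-\f1\nu$.
\end{theorem}

\begin{theorem}[poles below the threshold $\gamma$]\label{th-dec} Assume \textup{(D)}. Then $s_l\ge\f{2a}\pi-\f12>0$ for every $\eta_0<0$ and every $l$.
\end{theorem}

For $V=g\w x^\beta$ with $\beta<1$, any $a<\f\pi2$ is allowed, so that the expansions of \cite[Theorem 1.2]{w} with $k=1$ have Gevrey order at least $\f12$. Negative eigenvalues exist, for instance, if $n\le2$, $\beta<0$ and $g\ne0$ \cite[Theorem 5.1]{w}.

No genericity is assumed in these theorems, and no analyticity in Theorems \ref{th-per} and \ref{th-conf}(a). An algebraic function has a convergent Puiseux series at infinity. Hence, in the class (C) on the line, the spectral gap at large friction is an algebraic function of $\gamma$ only for the harmonic oscillator: formula \eqref{harm} has no anharmonic analogue.

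A divergent expansion may still determine the quantity which it represents. Assume (P) and let $e\in\bR^n$ be a unit vector. The diffusion coefficient in the direction $e$ is
\[
D(\gamma)=\w{e\cdot v,\phi},\qquad\mbox{where }\ P(\gamma)\phi=e\cdot v .
\]
The solution $\phi\in\vH$ exists and is unique up to a constant \cite{hp1}.

\begin{theorem}[diffusion coefficient]\label{th-D} Assume \textup{(P)} and put $t=\gamma^{-2}$. Then $\gamma D(\gamma)\sim\sum_{j\ge0}D_j(-t)^j$ as $\gamma\to\infty$, with $D_j\ge0$.

\textup{(a)} If $e\cdot\na V\not\equiv0$, then $\limsup_{j\to\infty}\f{\log D_j}{j\log j}\ge1$.

\textup{(b)} For every $\gamma>0$ and $N\ge1$, the Pad\'e approximants of the series satisfy
\[
[N-1/N](t)\ \le\ \gamma D(\gamma)\ \le\ [N/N](t).
\]

\textup{(c)} If $V$ is real-analytic, both bounds tend to $\gamma D(\gamma)$ as $N\to\infty$, for every $\gamma>0$.
\end{theorem}

Thus, for analytic $V$, the overdamped series determines $D(\gamma)$ even in the underdamped regime. For $n=1$, the bound $\gamma D\le D_0$ and the coefficient $D_1$ are given by Hairer and Pavliotis \cite{hp2}. The idea of (b) and (c) comes from the Stieltjes representation of Avellaneda and Majda for passive advection \cite{am}. The whole picture resembles that of the quartic quantum oscillator \cite{bw,lmsw}. Divergence of Chapman--Enskog series is known for some force-free kinetic models whose coefficients can be computed; see \cite{sbd,koo} and the survey \cite{gk}. For the KFP equation the force alone causes the divergence, and no formula for the coefficients is available.

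We do not treat general confining potentials in dimension $n\ge2$. In the setting of \cite{w}, we leave open the angles $a\le\f\pi4$, the levels $k\ge2$ and the non-real $\eta_0$. Nor do we determine the exact Gevrey order.

\medskip

The proofs proceed by contradiction and have three steps. First, an energy identity which involves two independent frictions shows that a bound on the coefficients of the eigenvalue implies the same bound on those of the eigenfunction (Proposition \ref{prop-transfer}). The terms of highest degree in $v$ then show that the eigenfunction $u$ of the Witten Laplacian is entire of finite order. This is enough for Theorems \ref{th-conf}(b) and \ref{th-dec}, but in general it is not contradictory. In the second step, the terms of next highest degree force $\na V$ to be meromorphic in the directions on which $u$ depends, and a monodromy argument removes its poles (Proposition \ref{prop-force}). In the last step, we show that $\na V\cdot\na u$ is too large in the complex domain to be equal to $\Delta u+\eta_0u$. On the torus we use a version in several variables of the Wiman--Valiron method \cite{hay}. On the line we count tracts, as in the Denjoy--Carleman--Ahlfors theorem.

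Sections \ref{sect2} and \ref{sect3} contain the first two steps. Theorem \ref{th-per} is proved in Section \ref{sect4}, Theorems \ref{th-conf} and \ref{th-dec} in Section \ref{sect5}, and Theorem \ref{th-D} in Section \ref{sect6}.

\medskip
\noindent{\bf Notation and conventions.} We write $\ep=\gamma^{-1}$, $F=\na V$, $\w z=(1+|z|^2)^{1/2}$ and $(\bJ f)(x,v)=f(x,-v)$. The norm and the scalar product without index are those of $\vH$. The dot product on $\bC^n$ is bilinear. Coefficients with a negative index are zero. The positive constants $c$ and $C$ may vary. Given $s\in[0,\f12[$, we put
\be\label{rho}
\rho=\f2{1-2s}\ge2,
\ee
and $\vO$ is the ring of entire functions $g$ with $|g(z)|\le Ce^{C|z|^\rho}$. A function on $\bR^n$, scalar or vector-valued, is said to belong to $\vO$ if it has such an extension. The ring $\vO$ is stable under differentiation. It also contains every entire quotient $g_1/g_2$ of its elements. This follows from the sub-mean value inequality, since the mean of $\big|\log|g_2|\big|$ over $\{|z|\le r\}$ is $O(r^\rho)$.

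\section{From the eigenvalue to the eigenfunction}\label{sect2}

\subsection{Formal eigenfunctions}
Let $\Pi$ be the eigenprojection of $H_0$ for the eigenvalue $k$, $\Pi'=1-\Pi$ and $S=(H_0-k)^{-1}\Pi'$. The elements of $\Ran\Pi$ are the functions $u(x)$ if $k=0$, and $v\cdot u(x)$ if $k=1$. The operator $L$ is skew-symmetric, anticommutes with $\bJ$, and changes the Hermite level by $\pm1$. A direct computation, see \cite[Proposition 3.10]{w}, gives
\[
W:=-\Pi LSL\Pi=-\Delta_V^{(k)} .
\]
Let $\vC$ be the space of polynomials in $v$ with coefficients in $C^\infty(\bT)$ in the case (P), and in $e^{V/2}\vS(\bR^n)$ otherwise. Conjugated by $e^{-V/2}$, $W$ is a Schr\"odinger operator whose potential has polynomially bounded derivatives, and $\eta_0$ lies below its essential spectrum. By weighted energy estimates and elliptic regularity, $\vE=\ker(W-\eta_0)$ is contained in $\Pi\vC$, and the reduced resolvent at $\eta_0$ preserves $\Pi\vC$. Moreover,
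\be\label{ell}
\|L\psi\|+\|LSL\psi\|\le C(\|W\psi\|+\|\psi\|),\qquad\psi\in\Pi\vC .
\ee
Under (P) or (D), this is the usual $H^2$ estimate. Under (C), one has $LSL\psi=\sum(v_iv_j-\delta_{ij})\p_i\p_j\psi+\Delta_V\psi$. An integration by parts gives $\||F|g\|\le C(\|g\|+\|\na g\|)$, and \eqref{ell} follows from Bochner's identity
\[
\|\Hess\psi\|^2=\|\Delta_V\psi\|^2-\w{\Hess V\,\na\psi,\na\psi}.
\]

For formal series $\eta=\sum\eta_m\ep^m$ and $f=\sum f_m\ep^m$, consider the equation
\be\label{formal}
\vT f:=\big(H_0-k+\ep L-\ep^2\eta\big)f=0 .
\ee
Applying $\Pi'$ at the order $m+1$ and $\Pi$ at the order $m+2$, one sees that it is equivalent to $\Pi'f_0=0$ and, for $m\ge0$,
\begin{align}
\Pi'f_{m+1}&=-SLf_m+\sum_{i\ge0}\eta_iSf_{m-1-i},\label{rec1}\\
(W-\eta_0)\Pi f_m&=\Pi LSL\Pi'f_m-\sum_{i\ge0}\eta_i\Pi LSf_{m-1-i}+\sum_{i\ge1}\eta_i\Pi f_{m-i}.\label{rec2}
\end{align}
The operator $H_0-k+\ep L$ is symmetric for the $\bR[[\ep]]$-bilinear form $\w{\bJ f,g}$ on real series. Therefore:
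\be\label{orth}
\mbox{\emph{real solutions $(\eta,f)$, $(\tilde\eta,\tilde f)$ with $\w{f_0,\tilde f_0}\ne0$ satisfy $\eta=\tilde\eta$.}}
\ee

\begin{lemma}\label{lem-formal} There are real solutions $(\eta^l,f^l)$ of \eqref{formal}, $1\le l\le k_0$, with $f^l_m\in\vC$ and $\eta^l(0)=\eta_0$, such that the $f^l_0$ form an orthonormal basis of $\vE$. The series $\eta^l$ are even.
\end{lemma}
\pf We first solve $(H_0-k+\ep L)\Phi=\ep^2\Phi M$, with real linear maps $\Phi_m:\vE\to\vC$ and $M_m:\vE\to\vE$, where $\Phi_0$ is the inclusion and $M_0=\eta_0$. The equations are \eqref{rec1} and \eqref{rec2}, with $\eta_if_j$ replaced by $\Phi_jM_i$. The first one gives $\Pi'\Phi_m$. In the second one, we choose $M_m$ so that the right-hand side is orthogonal to $\vE$, and we solve for $\Pi\Phi_m$.

The matrices $G=(-1)^k\Phi^*\bJ\Phi=1+O(\ep)$ and $GM$ are symmetric, hence so is $G^{1/2}MG^{-1/2}$. A symmetric matrix over $\bR[[\ep]]$ has an orthonormal basis of eigenvectors. This is the reduction process of \cite[Chapter II]{k}: unless the matrix is scalar, one subtracts a scalar series, divides by a power of $\ep$, splits according to the eigenspaces of the constant term, and argues by induction on the size. This yields $(\eta^l,f^l)$.

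Finally, if $(\eta,f)$ is a solution, so is $\big(\eta(-\ep),(-1)^k\bJ f(-\ep)\big)$, with the same $f_0$. Hence $\eta$ is even by \eqref{orth}. \ef

We show in Appendix \ref{app} that $\eta^l=\sum_m\eta_{l,m}\ep^m$ is the series of \eqref{exp}.

\subsection{An energy identity with two frictions}

\begin{prop}\label{prop-transfer} Let $\eta=\eta^l$ satisfy $|\eta_m|\le C^{m+1}m!^s$ for some $s\ge0$. Then \eqref{formal} has a real solution $f$ with $f_0=f_0^l$, $f_m\in\vC$ and
\be\label{gev}
\|f_m\|\le C^m\,m!^s,\qquad m\ge1.
\ee
\end{prop}
\pf Let $I=\{j;\ \eta^j=\eta\}$. Adding to $f^l$ a combination of the $f^j$, $j\in I$, with coefficients in $\ep\bR[[\ep]]$, we obtain a solution $f$ with $\w{f_0^j,f_m}=0$ for $j\in I$ and $m\ge1$. Averaging $f$ with $(-1)^k\bJ f(-\ep)$, we may also assume $\bJ f_m=(-1)^{k+m}f_m$. Put
\[
\Sigma_m=\sum_{i\ge1}C^{i}\,i!^s\,\|f_{m-i}\|,
\]
where $C$ is independent of $m$ and may increase from line to line. Since $i!\,(m-i)!\le m!$, \eqref{gev} follows by induction once we prove $\|f_m\|\le\Sigma_m$ for $m\ge1$. We estimate three components of $f_m$.

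\emph{The component $\Pi'f_m$.} Let $\ep'$ be a second indeterminate. Take the scalar product of the equation for $f(\ep)$ with $\ep'f(\ep')$, and add the same relation with $\ep$ and $\ep'$ exchanged. The terms containing $L$ cancel, and we get
\[
(\ep+\ep')\w{(H_0-k)f(\ep),f(\ep')}=\ep\ep'\big(\ep\eta(\ep)+\ep'\eta(\ep')\big)\w{f(\ep),f(\ep')}.
\]
As $\eta$ is even, $\ep\eta(\ep)+\ep'\eta(\ep')=(\ep+\ep')\sum_{i,j\ge0}(-1)^i\eta_{i+j}\ep^i\ep'^j$. After division by $\ep+\ep'$, the coefficient of $\ep^m\ep'^m$ gives
\be\label{energy}
\w{(H_0-k)f_m,f_m}=\sum_{i,j\ge0}(-1)^i\eta_{i+j}\w{f_{m-1-i},f_{m-1-j}} .
\ee
Note that $|\eta_{i+j}|\le C^{i+j+1}i!^sj!^s$. If $k=0$, \eqref{energy} gives at once $\|\Pi'f_m\|\le\Sigma_m$.

If $k=1$, let $m\ge2$ be even. Then $f_m$ is odd in $v$, so that the left-hand side of \eqref{energy} is at least $\|\Pi'f_m\|^2$. The term $i=j=0$ is $\eta_0\|f_{m-1}\|^2$, with $\eta_0<0$. Thus
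\[
\|\Pi'f_m\|^2+|\eta_0|\,\|f_{m-1}\|^2\le\|f_{m-1}\|\,\Sigma_{m-1}+\Sigma_{m-1}^2 .
\]
Hence $\|\Pi'f_m\|+\|f_{m-1}\|\le\Sigma_{m-1}$, which proves $\|\Pi'f_m\|\le\Sigma_m$ for both parities of $m$.

\emph{The component $f_m^\perp$ in $\Ran\Pi\ominus\vE$.} Take the scalar product of \eqref{rec2} with $\psi=(W-\eta_0)^{-1}f_m^\perp$, and move the operators onto $\psi$. By \eqref{ell}, $\|f_m^\perp\|\le C\|\Pi'f_m\|+\Sigma_m$.

\emph{The component in $\vE$.} Let $j\notin I$, and write $\eta^j-\eta=b\,\ep^p+O(\ep^{p+1})$ with $b\ne0$. The polynomial $g=\sum_{i\le p+2}\ep^if^j_i$ satisfies
\[
\vT g=\ep^{p+2}\Big(bf_0^j+\sum_{i\ge1}\ep^ir_i\Big),\qquad\|r_i\|\le C^{i}\,i!^s .
\]
Since $\w{\bJ\vT g,f}=\w{\bJ g,\vT f}=0$, we obtain $|\w{f_0^j,f_m}|\le\Sigma_m$. \ef

\subsection{Entire extensions}
In the next statement $f_0$ need not belong to $\vC$. This is used in Section \ref{sect6}.

\begin{prop}\label{prop-entire} Let $(\eta,f)$ be a real solution of \eqref{formal}, with $\eta$ even, $f_0=u(x)$ or $v\cdot u(x)$ smooth on $\bR^n$, and $f_m\in\vC$ for $m\ge1$. Assume \eqref{gev} with $0\le s<\f12$. Then $u\in\vO$. If $k=0$, there is moreover $u_1\in C^\infty(\bR^n)$ with the following properties.

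\textup{(i)} For almost every $x\in\bR^n$, the function
\be\label{G}
G(x,w)=u_1(w)+\na u(w)\cdot\int_0^1\f{F(w)-F(x+t(w-x))}{1-t}\,dt
\ee
extends to an entire function of $w$. For $\chi\in C_0^\infty(\bR^n)$, $\int\chi(x)G(x,\cdot)\,dx\in\vO$.

\textup{(ii)} $(\Delta_V+\eta_0)u_1$ is a polynomial in $u$, $F$ and their derivatives.
\end{prop}
\pf By \eqref{rec1}, $f_m$ has degree at most $m+k$ in $v$. Let $p_m$ and $q_m$ be its homogeneous parts of degrees $m+k$ and $m+k-2$. By their generating function, the normalized Hermite polynomials of degree at most $m+k$ are bounded by $C^m$ on the complex ball $|v|\le\sqrt m$. Cauchy's inequality then gives, for $m\ge1$,
\[
\sup_{y\in\bC^n,\,|y|\le r}\big(|p_m(x,y)|+|q_m(x,y)|\big)\le C^m\,m!^{-\f12}\w r^{m+k}\,\|f_m(x,\cdot)\|_v ,
\]
where $\|\cdot\|_v$ is the Gaussian $L^2$ norm. By \eqref{gev}, $p=\sum p_m$ and $q=\sum q_m$ are entire in $y$ for almost every $x$. Their suprema over $|y|\le r$ are $O(e^{Cr^\rho})$ in $L^2_{\rm loc}(dx)$.

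The terms of degree $m+k$ at the order $m$ of \eqref{formal} give $mp_m=-v\cdot\na_xp_{m-1}$. Thus $p(x,y)$ is the Taylor series at $t=0$ of $f_0(x-ty,y)$, evaluated at $t=1$. For $y$ real, the integral remainder of order $m$ is an average of translates of $p_m(\cdot,y)$, so it tends to zero in $L^2_{\rm loc}$. Hence $p(x,y)=f_0(x-y,y)$, and
\[
w\longmapsto\int\chi(x)f_0(w,x-w)\,dx=\int\chi(x)p(x,x-w)\,dx
\]
belongs to $\vO$. For $k=0$, take $\int\chi=1$. For $k=1$, take $\int\chi=0$ and let $\int x\chi$ run over a basis. This gives $u\in\vO$.

Let $k=0$. The terms of degree $m-2$ at the order $m$ give
\be\label{qm}
(m-2)q_m+v\cdot\na_xq_{m-1}=\Delta_vp_m+F\cdot\na_vp_{m-1}+\eta_0p_{m-2}.
\ee
In particular $\sum y\cdot\na_xq_m$ converges in the same sense as $q$. Summing, and using $\Delta u+\eta_0u=F\cdot\na u$, we get
\[
y\cdot(\na_x+\na_y)q=\big(\Delta_y+F(x)\cdot\na_y+\eta_0\big)u(x-y)=\big(F(x-y)-F(x)\big)\cdot\na u(x-y).
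\]
We integrate term by term along $\tau\mapsto(w+\tau y,\tau y)$, $0\le\tau\le1$. With $u_1=q_2$, this gives $q(x,x-w)=G(x,w)$ almost everywhere, and (i) follows.

The order $4$ of \eqref{formal}, at $v=0$, reads $\Delta_vq_4+F\cdot\na_vq_3+\eta_0u_1+\eta_2u=0$. By \eqref{qm}, $q_3=-v\cdot\na u_1$ and $q_4=\f12(v\cdot\na)^2u_1$, up to polynomials in $v$, $u$, $F$ and their derivatives. This proves (ii). \ef

\section{Analytic continuation of the force}\label{sect3}

In this section $k=0$, and $u$ is a non-constant function as in Proposition \ref{prop-entire}. We assume either (P), with $\na u$ periodic, or (C), with $n=1$ and $u\in\vE$. Let $E\subset\bR^n$ be the span of $\na u(\bR^n)$, and let $F_E$ be the orthogonal projection of $F$ on $E$. The function $u$ is constant along $E^\perp$, and only $F_E$ enters \eqref{G}.

\begin{prop}\label{prop-force} One has $F_E\in\vO$.
\end{prop}

\subsection{Meromorphic continuation}
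For $\chi\in C_0^\infty(\bR^n)$, put
\[
M(x,w)=\int_0^1\Hess V(x+t(w-x))\,dt,\qquad M_\chi(w)=\int\chi(x)M(x,w)\,dx .
\]

\begin{lemma}\label{lem-mero} There is $J\in\vO\setminus\{0\}$, constant along $E^\perp$, such that $JF_E\in\vO$, and $JM_\chi\xi\in\vO$ for all $\chi$ and all $\xi\in E$.
\end{lemma}
\pf Since $\na_xG=-M\na u(w)$, Proposition \ref{prop-entire}(i) gives $M_\chi\na u\in\vO$. Let $\vK$ be the smallest real space of vector fields which contains $\na u$ and is stable under $(X,Y)\mapsto(X\cdot\na)Y$. Its elements belong to $\vO$, take their values in $E$ on $\bR^n$, and are constant along $E^\perp$. The tensor $\p_l(M_\chi)_{ij}$ is totally symmetric. Therefore
\[
\big(M_\chi(X\cdot\na)Y\big)_l=(X\cdot\na)(M_\chi Y)_l-X\cdot\p_l(M_\chi Y)+(M_\chi X)\cdot\p_lY .
\]
It follows that $M_\chi X\in\vO$ for every $X\in\vK$.

We claim that $K(x)=\{X(x);\ X\in\vK\}$ equals $E$ at some real point. This is clear if $n=1$, so assume (P). Consider the open set where $\dim K(x)$ is maximal, and a local frame $Y_1,\dots,Y_r\in\vK$ of $K$. Along an integral curve of $Y_i$, the derivative of $Y_j$ lies in $K$. Hence $K$ is constant along the curve issued from $x$, and this curve stays in $x+K(x)$. Composing the $r$ flows, we see that $\na u$ takes its values in $K(x)$ on an open subset of $x+K(x)$. By analyticity, it does so on the whole of $x+K(x)$. By periodicity, it does so on $x+R(x)$, where $R(x)$ is the identity component of the closure of $K(x)+\Gamma$.

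The space $R(x)$ is spanned by lattice vectors and contains $\na u(x)$. There are countably many spaces $R$ spanned by lattice vectors, and $\{\na u\in R\}$ is a null set unless $E\subset R$. So we may choose $x$ with $E\subset R(x)$. Then $\na u(\bR^n)=\na u(x+E)\subset K(x)$, which proves the claim.

Let $J$ be the determinant of elements of $\vK$ which form a basis of $E$ at this point. Cramer's rule gives $JM_\chi\xi\in\vO$. Finally, $F(w)-F(x)=M(x,w)(w-x)$. For $\int\chi=1$ this gives
\[
\xi\cdot F(w)=\int\chi\,\xi\cdot F\,dx+w\cdot M_\chi(w)\xi-\sum_j\big(M_{x_j\chi}(w)\xi\big)_j ,
\]
whence $JF_E\in\vO$. \ef

Thus $F_E$ is meromorphic on $\bC^n$. Its polar hypersurface $\vZ$ does not meet $\bR^n$. Indeed $F_E$ is smooth there, so that $J$ divides $JF_E$ in the ring of formal power series at each real point, hence also in that of convergent series.

\subsection{Monodromy}
We shall use twice the following continuation. Let $z_0$ be a regular point of $\vZ$, and let $\{x_0+\zeta y;\ \zeta\in\bC\}$, $x_0\in\bR^n$, be a line which meets $\vZ$ transversally at $z_0$. Fix a small $\zeta_0>0$. Let $w$ start from $w_0=x_0+\zeta_0y$ and move in this line, avoiding $\vZ$ and $x_0$: it goes near $z_0$, turns once around $z_0$, and comes back by the same path. Let $\Theta(t,x,w)$ be meromorphic, and holomorphic where $w$ and $x+t(w-x)$ are outside $\vZ$. For $x$ near $x_0$, the germ of $\int_0^1\Theta\,dt$ at $w_0$ can be continued along this loop. Near $w=x_0+\zeta y$, one replaces $[0,1]$ by the path followed from $0$ to $\zeta$, divided by $\zeta$. On return, the germ has increased by $2\pi i$ times the residue of $\Theta$ at the value of $t$ for which $x+t(w-x)$ is the point of $\vZ$ close to $z_0$.

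\begin{lemma}\label{lem-hyper} Each irreducible component of $\vZ$ is a hyperplane $\{\omega\cdot z=b\}$, with $\omega\in E$, $|\omega|=1$ and $b\notin\bR$. The principal part of $F_E$ along it is
\be\label{polar}
A(z)=\sum_{j=1}^qA_j(z')\,(\omega\cdot z-b)^{-j},\qquad z'=z-(\omega\cdot z)\omega ,
\ee
where $A_j$ is a polynomial of degree less than $j$ with values in $E+iE$, and $A_q\ne0$.
\end{lemma}
\pf For $\xi\in E$, $M_\chi\xi$ is meromorphic, so it is unchanged by the loop. This holds for all $\chi$ supported near $x_0$. Hence the residue of $\na F_E$ near $z_0$ vanishes on the lines through $x$ and $w$, for $x$ real near $x_0$ and $w$ near $w_0$. By analyticity, it vanishes on all lines which meet $\vZ$ transversally near $z_0$. Consequently,
\[
R(z,y)={\rm Res}_{t=0}\,F_E(z+ty)
\]
does not depend on $z\in\vZ$ near $z_0$.

Choose $z_0$ such that $F_E=g\,\sigma^{-q}$ nearby, where $\sigma$ is a defining function of $\vZ$ and $g(z_0)\ne0$. Write $\sigma(z+ty)=\alpha t+\beta t^2+\cdots$. Then $\alpha^{2q-1}R(z,y)$ is a polynomial in $y$, equal to $\binom{-q}{q-1}g(z)\beta^{q-1}$ on the tangent space $\{\alpha=0\}$. Where the second fundamental form $\beta|_{\alpha=0}$ is not zero, the tangent space is therefore the polar set of $R(z,\cdot)$. It is then locally constant, which is a contradiction. So the second fundamental form vanishes near $z_0$, and the component is a hyperplane.

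Since this hyperplane does not meet $\bR^n$, it has the form $\{\omega\cdot z=b\}$ with $\omega$ real and $b\notin\bR$. It is a component of $\{J=0\}$, hence it is invariant under $E^\perp$, and $\omega\in E$. For $y'\perp\omega$,
\[
R(z,\omega+y')=\sum_j\f{(y'\cdot\na)^{j-1}A_j(z')}{(j-1)!} .
\]
By homogeneity in $y'$, the derivatives of order $j-1$ of $A_j$ are constant. \ef

\begin{lemma}\label{lem-mono} With $A$ as in \eqref{polar}, one has $(\Delta_V+\eta_0)(A\cdot\na u)=0$ on $\bR^n$.
\end{lemma}
\pf Take $y=\omega$. For almost every $x_0$, $G(x_0,\cdot)$ is entire, and the line $x_0+\bC\omega$ meets the hyperplane at a point $z_0$ which lies on no other component of $\vZ$. Formula \eqref{G} with $x=x_0$ continues $u_1$ along the loop, as a holomorphic germ in $n$ variables. The function $t\mapsto A(x_0+t(w-x_0))$ is rational, has a single pole and vanishes at infinity. Hence the residue of the integrand in \eqref{G}, with $F_E$ in place of $F$, is $-A(w)$. So the loop changes $u_1$ into $u_1+2\pi i\,A\cdot\na u$.

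We restrict the identity of Proposition \ref{prop-entire}(ii) to the line. Every derivative $\p^\alpha F(x_0+\zeta\omega)$ is a primitive of $\p^\alpha\na(\omega\cdot F_E)(x_0+\zeta\omega)$. The latter is meromorphic in $\zeta$. It has no residue at $z_0$, since $\na F_E$ has none on the nearby parallel lines. Thus all the coefficients of the identity continue along the loop and return unchanged. Subtracting the two determinations gives the result at $w_0$. The admissible points $w_0$ are dense in $\bR^n$. \ef

\noindent{\bf Proof of Proposition \ref{prop-force}.} By Lemma \ref{lem-mero}, it suffices to show that $\vZ$ is empty. Suppose that it is not, and let $A$ be as above.

Assume (P). By Lemma \ref{lem-mono} and periodicity, for $x\in\bR^n$ and $z\in x+\Gamma$,
\[
\Delta A(z)\cdot\na u(x)+\sum_j\p_jA(z)\cdot B_j(x)+A(z)\cdot B_0(x)=0 ,
\]
with some periodic vector fields $B_j$. The left-hand side is rational in $z$, so it vanishes for all $z$. Its pole of order $q+2$ gives $A_q(z')\cdot\na u(x)=0$ for all $z'$ and $x$. Hence $A_q=0$, a contradiction.

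Assume (C) and $n=1$. Then $u$ and $\tilde u=Au'$ lie in $e^{V/2}\vS$ and solve the same equation. The constant $e^{-V}(u\tilde u'-u'\tilde u)$ is therefore zero, and $A$ is a non-zero multiple of $u/u'$. The poles of $u/u'$ are symmetric about $\bR$, whereas $A$ has the single pole $b\notin\bR$. This is again a contradiction. \ef

\section{Periodic potentials}\label{sect4}

\subsection{Entire periodic functions}
In this subsection $\bT$ is any flat torus of dimension $d\ge1$, with normalized measure, and $z=x+ib\in\bC^d$. For a periodic $g\in\vO\setminus\{0\}$, the Ronkin function
\[
N_g(b)=\int_\bT\log|g(x+ib)|\,dx
\]
is convex. It is $O(\w b^\rho)$, hence $|\na N_g|\le C\w b^{\rho-1}$. It is even if $g$ is real on $\bR^d$.

Choose a non-negative radial function $\varkappa\in\vS(\bR^{2d})$ of integral one, whose Fourier transform is supported in a small ball. By Poisson's formula, its periodization in $x$ does not depend on $x$. As $\log|g|$ is subharmonic,
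\be\label{sup}
\log|g(x+ib)|\le(\varkappa*\log|g|)(x+ib)=\iint\varkappa(x',b')\,N_g(b-b')\,dx'db' .
\ee

\begin{lemma}\label{lem-fluct} Let $1\le p<2$, $1\le r<\infty$ and $K>0$. Assume that, for some $b_0,\xi\in\bR^d$ and $A>0$,
\[
|N_g(b)-N_g(b_0)-\xi\cdot(b-b_0)|\le A\w{b-b_0}^K,\qquad b\in\bR^d .
\]
Let $\Omega=\bT\times\{|b-b_0|<1\}$. Then, with $C$ depending only on $p$, $r$, $K$ and $\bT$,
\[
\big\|\log|g|-N_g(b_0)-\xi\cdot(b-b_0)\big\|_{L^r(\Omega)}+\Big\|\f{i\na g}g-\xi\Big\|_{L^p(\Omega)}\le CA .
\]
\end{lemma}
\pf We may assume $b_0=0$. The function $A^{-1}(\log|g|-N_g(0)-\xi\cdot b)$ is plurisubharmonic. It is at most $C\w b^K$ by \eqref{sup}, and its mean on $\{b=0\}$ is zero. A family of plurisubharmonic functions which is locally bounded above, and in which no sequence tends locally uniformly to $-\infty$, is relatively compact in $L^r_{\rm loc}$, and the gradients are relatively compact in $L^p_{\rm loc}$ \cite[Theorems 3.2.12 and 4.1.8]{ho}. It remains to note that $i\na g/g=(\na_b+i\na_x)\log|g|$. \ef

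\begin{prop}\label{prop-WV} Let $U,h\in\vO$ be periodic and real on $\bR^d$, and assume that the frequencies of $h$ span $\bR^d$. If
\be\label{Uh}
\na U\cdot(\na h+e)=\Delta h+\eta_0h
\ee
for some $e\in\bR^d$ and $\eta_0\in\bR$, then $U$ is constant.
\end{prop}
\pf Suppose that $U$ is not constant. By \eqref{sup} and Liouville's theorem, $N_U$ is not constant, and there is no direction along which $N_h$ is constant. These functions being even and convex,
\[
\max_{|b|\le R}N_U\ge cR-C,\qquad N_h(b)\ge c|b|-C .
\]
Put $q=\rho+1$, and fix $\alpha>0$ and $p\in\,]\f32,2[$ such that
\be\label{param}
2\alpha q+2(2-p)<1/\rho .
\ee

\emph{A point where $N_U$ is almost affine.} For $\delta>0$, let $b_*$ maximize $N_U(b)-\delta|b|^q$. Put $R=|b_*|$ and $\lambda=q\delta R^{q-2}$. Then $R\to\infty$ as $\delta\to0$, and all the constants below are independent of $\delta$. By convexity and maximality,
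\be\label{flat}
0\le N_U(b)-N_U(b_*)-\lambda b_*\cdot(b-b_*)\le C\lambda\w{b-b_*}^q .
\ee
Moreover, $N_U(b_*)=\max_{|b|\le R}N_U$ and $\delta R^q\le N_U(b_*)-N_U(0)\le\lambda R^2$. Hence
\be\label{size}
N_U(b_*)\ge c\lambda R^2,\qquad\lambda\ge c/R .
\ee

\emph{A nearby point where $\na N_h$ is controlled.} Let $\ell=R^\alpha$ and $K=(\rho-1)(1+\alpha^{-1})$. Among the points of differentiability of $N_h$, choose $b_1$ at which
\[
|\na N_h(b)|\,\w{(b-b_*)/\ell}^{-K}
\]
is at least half its supremum. Put $A=|\na N_h(b_1)|$ and $\tau=\w{(b_1-b_*)/\ell}$. Since $|\na N_h|\ge c$ near $b_*$, one has $c\tau^K\le A\le C(R\tau)^{\rho-1}$. So $A\ge c$ and $\tau\le CR^\alpha$. Let $b_0=b_1+\ell A^{-1}\na N_h(b_1)$. Convexity and Peetre's inequality give
\be\label{b0}
|b_0-b_*|\le CR^{2\alpha},\qquad N_h(b_0)\ge\ell A,\qquad|\na N_h(b)|\le CA\w{b-b_0}^K .
\ee

Let $|b-b_0|<1$. The monotonicity of $\na N_h$ between $b_1$ and $b$ gives $|\na N_h(b)|\ge A/2$. If $|b'|\le cR^{1/\rho}$ with $c$ small, then
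\[
(b-b')\cdot\na N_h(b)\ge N_h(b)-N_h(b')\ge0 .
\]
Thus $b\cdot\na N_h(b)\ge cR^{1/\rho}|\na N_h(b)|$, and the factor $b$ may be replaced by $b_*$ because $2\alpha<1/\rho$. Let $B=i\na h/h$, and let $\Omega$ be as in Lemma \ref{lem-fluct}. Since the mean of $\Re B$ over $\bT$ is $\na N_h$, we obtain
\be\label{lower}
\int_\Omega|b_*\cdot B|\ge cR^{1/\rho}A .
\ee

\emph{Use of the equation.} Write $i\na U/U=\lambda(b_*+\theta)$. Then \eqref{Uh} becomes
\be\label{eqQ}
b_*\cdot B=\lambda^{-1}Q-\theta\cdot B,\qquad Q=\f{e\cdot\na U}{Uh}-\f{\Delta h+\eta_0h}{Uh}.
\ee
We apply Lemma \ref{lem-fluct} to $h$ with $\xi=0$, and to $U$ with $\xi=\lambda b_*$. By \eqref{flat} and \eqref{b0}, the norms on $\Omega$ satisfy, for every $r<\infty$,
\begin{align*}
\|B\|_p&\le CA,&\|\log|h|-N_h(b_0)\|_r&\le C_rA,\\
\|\theta\|_p&\le CR^{2\alpha q},&\|\log|U|-N_U(b_*)\|_r&\le C_r\lambda R^{1+2\alpha q}.
\end{align*}
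By \eqref{size}, \eqref{b0} and Chebyshev's inequality, $|h|$ and $|U|$ exceed $e^{c\ell}$ outside a subset of $\Omega$ of measure $O(R^{-\infty})$. Lemma \ref{lem-fluct} with $\xi=0$ also gives $\|\na g/g\|_1\le CR^{\rho-1}$ for $g=U$, $h$ and $\p_jh$. Since $\p_j^2h/h=(\p_j^2h/\p_jh)(\p_jh/h)$, it follows that $|Q|\le\lambda$ outside a set of measure $O(R^{-\infty})$.

Let $\Omega'\subset\Omega$ be the set where $|Q|\le\lambda$ and $|B|\le R^2A$. Its complement has measure $O(R^{-2p})$. By H\"older's inequality,
\[
\int_{\Omega\setminus\Omega'}|b_*\cdot B|\le CAR^{3-2p}\le CA .
\]
By \eqref{eqQ} and H\"older's inequality again,
\[
\int_{\Omega'}|b_*\cdot B|\le C+\|\theta\|_p\,\|B\|_p^{p-1}(R^2A)^{2-p}\le CAR^{2\alpha q+2(2-p)} .
\]
In view of \eqref{param}, this contradicts \eqref{lower} for $R$ large. \ef

\subsection{Proof of Theorem \ref{th-per}}
If $s_l<\f12$, Propositions \ref{prop-transfer}, \ref{prop-entire} and \ref{prop-force} apply to $u=f_0^l$, with some $s<\f12$. The space $E$ is spanned by the set $\Lambda$ of frequencies of $u$. Let $U=\sum_{\xi\in E\cap\Gamma^*}\hat V(\xi)e^{i\xi\cdot x}$ be the average of $V$ along $E^\perp$. Its gradient is the average of $F_E$, so that $U\in\vO$. Averaging the equation for $u$ gives $\na U\cdot\na u=\Delta u+\eta_0u$. We apply Proposition \ref{prop-WV} on $E$, with the lattice dual to $E\cap\Gamma^*$. It shows that $U$ is constant. Hence
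\[
-\Delta u=\eta_0u,\qquad\na V\cdot\na u=0 .
\]
In particular, $\Lambda$ is a finite symmetric subset of the sphere $|\omega|^2=\eta_0$.

We claim that $F_E=0$. The numbers $a(\xi)=|\widehat{F_E}(\xi)|$ decay faster than any exponential, since $F_E$ is entire. Suppose that $a(\xi_0)\ne0$, and choose $\omega\in\Lambda$ with $\omega\cdot\xi_0>0$. For $\omega'\in\Lambda\setminus\{\omega\}$, one has $\omega\cdot(\omega-\omega')=\f12|\omega-\omega'|^2>0$. So, for $c$ small, the convex cone $\{\omega\cdot\xi\ge c|\xi|\}$ contains $\xi_0$ and all the $\omega-\omega'$. For $\xi$ in this cone, the Fourier coefficient of $\na V\cdot\na u$ at $\xi+\omega$ gives
\[
c\,a(\xi)\le|\omega\cdot\xi|\,|\hat V(\xi)|\le C\max_{\omega'\ne\omega}a(\xi+\omega-\omega').
\]
By iteration we find $\xi_j$ with $\omega\cdot\xi_j\ge cj$ and $a(\xi_0)\le C^ja(\xi_j)\to0$. This proves the claim.

Thus $\xi\cdot\na V\equiv0$ for $\xi\in\Lambda$. The Taylor series of $u(x-\ep v)$ solves \eqref{formal} with $\eta$ equal to the constant $\eta_0$. By \eqref{orth}, $\eta^l=\eta_0$. \ef

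\section{Confining and decaying potentials}\label{sect5}

\subsection{Proof of Theorem \ref{th-conf}(b)}
If $s_l<\f12-\f1\nu$, Propositions \ref{prop-transfer} and \ref{prop-entire} give a non-constant eigenfunction $u\in\vO$, with $\rho<\nu$. Let $u_{(j)}$ and $V_{(j)}$ be the homogeneous parts of degree $j$ of $u$ and $V$. The equation for $u$ reads
\[
\na V_{(\nu)}\cdot\na u_{(j)}=\Delta u_{(j+\nu)}+\eta_0u_{(j+\nu-2)}-\sum_{i=1}^{\nu-1}\na V_{(\nu-i)}\cdot\na u_{(j+i)} .
\]
Let $m_j$ be the maximum of $|u_{(j)}|$ on the real unit sphere. At a point $x$ where it is attained, $\na u_{(j)}=ju_{(j)}x$, so that the left-hand side has modulus $j\nu V_{(\nu)}(x)m_j\ge cjm_j$. By Kellogg's inequality \cite{kel}, $\max|\na g|\le j\max|g|$ on the sphere for every real homogeneous polynomial $g$ of degree $j$. Hence
\[
m_j\le C\Big(\sum_{i=1}^{\nu-1}m_{j+i}+j\,m_{j+\nu}\Big),\qquad j\ge1 .
\]
For $A$ large, $b_j=A^jj!^{1/\nu}m_j$ therefore satisfies $b_j\le\f12\max_{1\le i\le\nu}b_{j+i}$. But $b_j\to0$, since $\rho<\nu$. So $b_j=0$ for $j\ge1$ and $u$ is constant, a contradiction. \ef

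\subsection{Proof of Theorem \ref{th-conf}(a)}
For quadratic $V$, the series converges by \eqref{harm}. Conversely, assume that it converges. Then Sections \ref{sect2} and \ref{sect3} apply with $s=0$. Thus $u$ and $F=V'$ are entire and $O(e^{C|z|^2})$, and
\be\label{ode}
u''-Fu'+\eta_0u=0 .
\ee
If $F$ is a polynomial, (C) and part (b) show that $V$ is quadratic. We assume that $F$ is transcendental and derive a contradiction.

We use the Carleman--Tsuji inequality \cite[Theorem III.67 and its corollary]{ts}. Let $\psi\ge0$ be continuous and subharmonic in $\bC$. Let $\vartheta(r)$ be the angular measure of $\{\psi>0\}$ on the circle $|z|=r$, with $\vartheta(r)=\infty$ if $\psi>0$ on the whole circle. Then, with an absolute constant $C$,
\be\label{tsuji}
\psi(z)\le C\max_{|\zeta|=2R}\psi(\zeta)\,\exp\Big(-\pi\int_{2|z|}^R\f{dr}{r\vartheta(r)}\Big),\qquad2|z|<R .
\ee
If $p\ge2$ non-zero functions of this kind are positive on disjoint sets, then $\sum\pi/\vartheta_j\ge p^2/2$ for $r$ large. Hence
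\be\label{dca}
\prod_{j=1}^p\max_{|z|=R}\psi_j\ge cR^{p^2/2}\qquad\mbox{for $R$ large}.
\ee

\begin{lemma}\label{lem-real} Let $|F(x)|\le C\w x^K$ on $\bR$. For $x$ real and $|x|$ large,
\[
c|x|^{-K}\le|u'(x)|\le Ce^{C|x|^{1-\kappa}}.
\]
\end{lemma}
\pf We treat $x\to+\infty$. For $C$ large, $g=e^{Cx^{1-\kappa}}$ satisfies $(\Delta_V+\eta_0)g<0$ near $+\infty$. By Sturm comparison, $u$ has a constant sign there, say $u>0$. The Wronskian $e^{-V}(g'u-gu')$ is decreasing and tends to zero, so it is positive. Hence $u\le Cg$. Now
\[
u'(x)=\eta_0\int_x^\infty e^{V(x)-V(y)}u(y)\,dy .
\]
Thus $u'>0$ and $u\ge c$. Both bounds follow from $1\le F(y)\le Cy^K$. \ef

Fix an integer $N>\max(30,K+22)$ and a large $R_0$. Choose $A\ge1$ such that $|F(z)|\le A|z|^N$ when $|z|=R_0$, and when $z$ is real with $|z|\ge R_0$. Since $F$ is real and transcendental, the set $\{|z|>R_0;\ |F(z)|>A|z|^N\}$ has a component $\Omega$ in the upper half-plane. It is unbounded by the maximum principle.

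\begin{lemma}\label{lem-tract} The function $z^{N-22}u'(z)$ is bounded on $\Omega$.
\end{lemma}
\pf Let $z_0\in\Omega$ and $r=|z_0|$. Let $I$ be the set of $\delta\in\,]0,1]$ such that $|F|\le\f12|F(z_0)|$ somewhere on $|z-z_0|=\delta$. We apply \eqref{tsuji}, with centre $z_0$ and $R=1$, to $\log^+|2F/F(z_0)|$, which is $O(r^2)$ on $|z-z_0|\le2$. This gives $\int_Id\delta/\delta\le4\log r+C$. Hence $[r^{-6},r^{-1}]\setminus I$ has measure at least $r^{-6}$.

The function $u$ has $O(r^2)$ zeros in $|z|\le4r$. So there is $\delta\in[r^{-6},r^{-1}]\setminus I$ such that the circle $|z-z_0|=\delta$ is at distance at least $r^{-9}$ from them. On this circle, the Poisson--Jensen formula gives $|u'/u|\le Cr^{11}$ and $|(u'/u)'|\le Cr^{20}$, whence $|u''/u|\le Cr^{22}$. Then \eqref{ode} gives
\be\label{small}
|u'/u|\le Cr^{22-N}
\ee
on the circle. By the argument principle, $u$ has no zero inside it. Therefore \eqref{small} holds in the disc $|z-z_0|<r^{-6}$.

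The part of $\Omega$ where $2^j\le|z|<2^{j+1}$ is covered by $O(2^{14j})$ such discs. The oscillation of $\log|u|$ on each of them is $O(2^{(16-N)j})$, and the sum of all these oscillations is finite. As $\Omega$ is connected, $u$ is bounded on $\Omega$. The lemma follows from \eqref{small}. \ef

\noindent{\bf End of the proof of Theorem \ref{th-conf}(a).} Let $g=z^{N-22}u'$, and let $\Omega^*$ be the reflection of $\Omega$ in $\bR$. Let $B$ exceed the supremum of $|g|$ on $\Omega\cup\Omega^*$ and on a disc centred at $0$ which meets $\Omega$. By Lemma \ref{lem-real}, there are components $U_\pm$ of $\{|g|>B\}$ which meet $\bR_\pm$. They are symmetric about $\bR$. They are distinct, since otherwise they would contain a closed curve around the disc, and this curve would meet $\Omega$.

Consider $\log|F/(Az^N)|$ on $\Omega$, the same function on $\Omega^*$, and $\psi_\pm=\log|g/B|$ on $U_\pm$, each extended by zero. These four subharmonic functions are $O(|z|^2)$. By \eqref{dca} with $p=4$,
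\[
\max_{|z|=R}\psi_\pm\ge cR^2 .
\]
On the other hand, $\psi_\pm(x)\le C|x|^{1-\kappa}$ on $\bR$ by Lemma \ref{lem-real}. For $C'$ large, the functions
\[
\big(\psi_\pm(z)-C'\,\Re(-iz)^{1-\kappa}\big)^+,\qquad\Im z\ge0,
\]
therefore vanish on $\bR$ but not identically. Extended by zero, they are subharmonic. Together with their reflections and the two functions carried by $\Omega$ and $\Omega^*$, we now have six functions which are positive on disjoint sets. Then \eqref{dca} gives $cR^{18}\le CR^{12}$, which is impossible. \ef

\subsection{Proof of Theorem \ref{th-dec}}
If $s_l<\f{2a}\pi-\f12$, Propositions \ref{prop-transfer} and \ref{prop-entire} give an eigenfunction $u\in\vO$ of $-\Delta_V^{(1)}$, with $\pi-2a<\pi/\rho$. The function $\phi=e^{-V/2}u$ is an eigenfunction of
\[
-\Delta+\tfrac14\na V\cdot\na V-\tfrac12\Delta V-\Hess V ,
\]
which is dilation-analytic up to the angle $a<\f\pi2$. By the Aguilar--Balslev--Combes and Combes--Thomas theorems \cite[Sections XIII.10 and XIII.11]{rs}, $\phi(e^{i\varphi}x)$ is, for $|\varphi|<a$, an exponentially decaying eigenfunction of the dilated operator for the discrete eigenvalue $\eta_0$. The decay is pointwise by elliptic regularity. Since $V(e^{i\varphi}x)=o(|x|)$, we get $u(e^{i\varphi}x)\to0$ as $|x|\to\infty$.

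Fix $x\in\bR^n\setminus\{0\}$. The entire function $\zeta\mapsto u(\zeta x)$ tends to zero on each ray with $|\arg(\pm\zeta)|<a$. Finitely many of these rays cut $\bC$ into sectors of opening less than $\pi/\rho$. By the Phragm\'en--Lindel\"of principle, the function is bounded, hence zero. So $u=0$, a contradiction. \ef

\section{The diffusion coefficient}\label{sect6}

We assume (P) and take $k=0$, $\eta=0$. Let $f_0=u=e\cdot x+h(x)$, where $h$ is periodic and $\Delta_Vu=0$. For $g\in\vC$, and for $g=f_0$, define $Tg\in\vC$ by
\be\label{T}
\Pi'Tg=-SLg,\qquad W\Pi Tg=\Pi LSL\Pi'Tg,\qquad\w{1,Tg}=0 .
\ee
The second equation can be solved because $L1=0$. The functions $f_m=T^mf_0$ satisfy \eqref{rec1} and \eqref{rec2}, that is, $H_0f_{m+1}=-Lf_m$. Put
\[
[f,g]=\w{\na_vf,\na_vg},\qquad[g]=[g,g],\qquad D_j=[f_{j+1}].
\]

\noindent{\bf Proof of Theorem \ref{th-D}.} (b) Let $g$ belong to the real span of the $f_m$, $m\ge1$. On this space $H_0T=-L$, so that $T$ is skew-symmetric for $[\cdot,\cdot]$. We have $H_0f_1=-e\cdot v-Lh$ and $\Pi Lg=\Pi L\phi=0$. Hence $[f_1,g]=-\w{e\cdot v,g}$, and the same holds with $\phi$ in place of $g$. The scalar products of $P(\gamma)\phi=e\cdot v$ with $g$ and with $\phi$ now give
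\be\label{ident}
[\phi,(\gamma+T)g]=-[f_1,g],\qquad D(\gamma)=-[f_1,\phi]=\gamma[\phi].
\ee
The functional $p\mapsto[f_1,p(-T^2)f_1]$ is non-negative on the polynomials $p(\tau)^2$ and $\tau p(\tau)^2$. By Stieltjes' theorem, it is given by a positive measure $\sigma$ on $[0,\infty[$, whose moments are the $D_j$.

Take $g=p(-T^2)f_1$, so that $[f_1,Tg]=0$. We expand the inequalities
\[
[\phi+(\gamma+T)g]\ge0,\qquad[\gamma\phi+f_1+(\gamma+T)Tg]\ge0
\]
by means of \eqref{ident}. With $\Theta_p=2p-(\gamma^2+\tau)p^2$, they become
\[
\gamma^2\int\Theta_p\,d\sigma\ \le\ \gamma D(\gamma)\ \le\ D_0-\int\Theta_p\,\tau\,d\sigma .
\]
If $\deg p<N$, Gaussian quadrature with $N$ nodes is exact for $\Theta_p$. If moreover $p$ interpolates $(\gamma^2+\tau)^{-1}$ at the nodes, so does $\Theta_p$. We apply this to $\sigma$ on the left and to $\tau\sigma$ on the right. In terms of the respective nodes and weights,
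\[
\sum_i\f{w_i}{1+t\tau_i}\ \le\ \gamma D(\gamma)\ \le\ D_0-t\sum_i\f{w_i'}{1+t\tau_i'} .
\]
These rational functions are $[N-1/N]$ and $[N/N]$ \cite[Chapter 5]{bg}. (A measure carried by fewer than $N$ points is its own quadrature.) This proves (b), and with it the asymptotic expansion of $\gamma D(\gamma)$.

(a) By \eqref{T} and \eqref{ell}, $\|f_m\|^2\le C\|\Pi'f_m\|^2\le CD_{m-1}$. If the upper limit is less than $1$, then \eqref{gev} holds with some $s<\f12$. Propositions \ref{prop-entire} and \ref{prop-force} give $h\in\vO$ and $F_E\in\vO$.

Suppose that $h$ is not constant, and let $E'$ be the span of its frequencies. The mean $e$ of $\na u$ lies in $E$, so that $E'\subset E$. Hence the average $U$ of $V$ along $E'^\perp$ belongs to $\vO$, and it satisfies $\na U\cdot(\na h+e)=\Delta h$. By Proposition \ref{prop-WV} on $E'$, $U$ is constant. Then $\Delta h=0$, a contradiction. So $h$ is constant, and $e\cdot\na V=-\Delta_Vu=0$.

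(c) Let $|g|_r$ be the norm of $e^{r|D_x|}g$ in $L^2(e^{-|v|^2/2}dx\,dv)$, where $D_x=-i\na_x$. If $V$ is analytic and $r_0$ is small, multiplication by $F$ is bounded for the norms $|\w{D_x}^j\cdot|_r$, $|j|\le2$, uniformly in $0\le r\le r_0$. Therefore
\[
|SLg|_r\le C|\w{D_x}g|_r,\qquad|\w{D_x}^{-2}\Pi LSLg|_r\le C|g|_r .
\]
For $\psi\in\Pi\vC$, one also has $|\psi|_r\le C|\w{D_x}^{-2}W\psi|_r+C|\w{D_x}^{-1}\psi|_r$. The last term is at most $\f12|\psi|_r+C|\psi|_0$, and $|\psi|_0\le C|\w{D_x}^{-2}W\psi|_0$ if $\w{1,\psi}=0$. (To justify the absorption, first replace $|D_x|$ by $\min(|D_x|,R)$.) By \eqref{T},
\[
|Tg|_r\le C|\w{D_x}g|_r\le\f C{r'-r}\,|g|_{r'},\qquad0\le r<r'\le r_0 .
\]
The function $f_1$ is analytic in $x$. Iterating with steps $r_0/j$ gives $\|f_{j+1}\|\le(Cj)^j$. As $f_{j+1}$ has degree at most $j+1$ in $v$, it follows that $D_j\le(Cj)^{2j}$ for $j\ge1$. Thus Carleman's condition $\sum D_j^{-1/(2j)}=\infty$ holds. Under this condition, both sequences of Pad\'e approximants of a Stieltjes series converge to $\int(1+t\tau)^{-1}d\sigma$ for every $t>0$ \cite[Section 5.5]{bg}. By (b), this limit is $\gamma D(\gamma)$. \ef

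\appendix
\section{Proof of Proposition \ref{prop-exp}}\label{app}

Let $B=\gamma(P(\gamma)-\gamma k)=\ep^{-2}(H_0-k+\ep L)$. We first check that $(B-\eta)^{-1}$ is uniformly bounded on a small circle $|\eta-\eta_0|=\delta$, and that the corresponding Riesz projection has rank $k_0$. Under (D), with $B$ replaced by its dilation, these facts are \cite[Theorems 4.7 and 1.1(b)]{w}.

Let $k=0$, $\phi\in C_0^\infty$ and $g=(B-\eta)\phi$. The real part of $\w{\phi,g}$ gives $\|\Pi'\phi\|\le C\ep(\|\phi\|+\|g\|)$. For $\psi\in\Pi\vC$,
\[
(B-\eta)^*(\psi+\ep L\psi)=(W-\bar\eta)\psi-\Pi'LSL\psi-\ep\bar\eta L\psi .
\]
We take the scalar product with $\phi$ and use \eqref{ell}. The result is
\[
\|\phi-(W-\eta)^{-1}\Pi g\|\le C\ep(\|\phi\|+\|g\|).
\]
The space $C_0^\infty$ is a core for $P(\gamma)$ and for $P(\gamma)^*=\bJ P(\gamma)\bJ$ \cite[Proposition 5.5]{hn}. Hence $B-\eta$ is invertible for $\gamma$ large, and $(B-\eta)^{-1}=(W-\eta)^{-1}\Pi+O(\ep)$ in norm. Both facts follow.

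Now truncate the series of Lemma \ref{lem-formal} at the order $N\ge2$. We obtain $k_0$ quasimodes of $B$ with error $O(\ep^{N-1})$, which tend to linearly independent vectors. Under (D) we use their dilations. These exist because the eigenfunctions and the reduced resolvent of $W$, conjugated by $e^{-V/2}$, are holomorphic in the dilation parameter in every Sobolev space.

The Riesz projection changes the quasimodes by $O(\ep^{N-1})$. Their projections thus form a basis of its range, in which $B$ is diagonal up to $O(\ep^{N-1})$, with the truncated $\eta^l$ on the diagonal. We label the eigenvalues by increasing real part and the series $\eta^l$ in lexicographic order. This labelling does not depend on $N$, and \eqref{exp} holds with $\sum_m\eta_{l,m}\ep^m=\eta^l$. \ef

\end{document}
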